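\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Fedi\u{\i} type operators without separation of variables]{Hypoellipticity of Fedi\u{\i} type operators without separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypoellipticity, infinite vanishing, superlogarithmic estimate, subunit paths}
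\subjclass{35H10, 35H20, 35B65, 35J70}

\begin{abstract}
Let $L=A+gM$, where $A$ and $M$ are degenerate elliptic operators acting in the same variables and $g\ge0$ is smooth and vanishes, to any order, on a closed set $Z$. For subelliptic pairs $(A,M)$ we prove that $L$ is hypoelliptic without loss of derivatives if the diffusion and drift paths of $A$ cannot travel along $Z$. Under Morimoto's superlogarithmic estimate the same is true if this obstruction survives small perturbations of the paths. The two conditions are different, and we prove converses for both. In particular, for $L_1(x,D_x)+g(x,y)L_2(y,D_y)$ with $L_1,L_2$ superlogarithmic, hypoellipticity holds for all $g$ with zero set $Z$ exactly when every slice $Z\cap\{y=\mathrm{const}\}$ is totally disconnected. This extends a theorem of Akhunov, Korobenko and Rios, in which $g=g(x)$ vanishes only at the origin.
\end{abstract}
\maketitle

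\section{Introduction}

A differential operator $L$ on an open set $\Omega\subset\R^d$ is \emph{hypoelliptic} if every distribution $u$ is smooth wherever $Lu$ is. It is hypoelliptic \emph{without loss of derivatives} if, for every $s\in\R$, $u$ belongs to $H^s_{loc}$ wherever $Lu$ does. We study these properties for \emph{degenerate elliptic} operators
\begin{equation}\label{P}
P=-\dv(a_P\nabla)-b_P\cdot\nabla+c_P ,
\end{equation}
where the coefficients are smooth and real and the symmetric matrix $a_P$ is nonnegative. The square root $\sigma_P=a_P^{1/2}$ is locally Lipschitz \cite{PS}. We put $Q_P(v)=\norm{\sigma_P\nabla v}^2$, which locally differs from $\re(Pv,v)$ by $O(\norm v^2)$. We call $P$ \emph{totally degenerate} at $p$ if $a_P(p)=0$ and $b_P(p)=0$.

H\"ormander's bracket condition \cite{H67} implies hypoellipticity. So does the \emph{superlogarithmic estimate} of Morimoto \cite{M87}: for each $\eps>0$ and each compact $K\subset\Omega$,
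\begin{equation}\label{superlog}
\norm{\log\langle D\rangle v}^2\le\eps Q_P(v)+C_{\eps,K}\norm v^2,\qquad v\in C_0^\infty(K).
\end{equation}
Both conditions restrict the rate at which $P$ degenerates, and in general some restriction is needed. Kusuoka and Stroock \cite{KS} showed that $\partial_1^2+\partial_2^2+f(z_1)\partial_3^2$, with $f$ even and increasing from $f(0)=0$, is hypoelliptic if and only if $z_1\log f(z_1)\to0$ as $z_1\to0$. Further criteria involving such rates are in \cite{Koi,BM,MM,Ch,KSa}.

By contrast, Fedi\u{\i} \cite{F} found that $\partial_x^2+g(x)\partial_y^2$ is hypoelliptic whenever $g(x)>0$ for $x\ne0$, however flat $g$ may be. His theorem was extended to
\begin{equation}\label{product}
L_1(x,D_x)+g(x)L_2(y,D_y)
\end{equation}
by Morimoto \cite{M78} for elliptic $L_1,L_2$ and by Kohn \cite{K98} for subelliptic ones. Korobenko and Rios \cite{KR} allowed more summands. Akhunov, Korobenko and Rios \cite{AKR} proved that \eqref{product} is hypoelliptic without loss of derivatives if $L_1$ and $L_2$ satisfy \eqref{superlog} and $g>0$ away from the origin. The necessity of \eqref{superlog} in this setting is studied in \cite{M87,AK}.

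In these extensions the summands differentiate in separate variables. Our aim is to find the geometric reason why the rate is irrelevant, with no such structure. We consider
\begin{equation}\label{L}
L=A+gM,
\end{equation}
where $A$ and $M$ are operators of the form \eqref{P} on $\Omega$, and $g\ge0$ is a smooth function which is positive outside a relatively closed set $Z\subset\Omega$. Write $Z_\eps=\{z\in\Omega:\dist(z,Z)<\eps\}$.

\begin{defn}\label{def}
An \emph{$A$-path} is an absolutely continuous curve $\gamma:[0,1]\to\Omega$ with integrable controls $\theta(t)\ge0$ and $\xi(t),e(t)\in\R^d$ such that
\[
\dot\gamma=\theta\, b_A(\gamma)+\sigma_A(\gamma)\xi+e .
\]
Its \emph{defect} is $\int_0^1|e|\,dt$. It is \emph{admissible} if the defect is zero.

The set $Z$ is \emph{$A$-disconnected} if for every $p\in Z$ and every small $r>0$ there is $\eps>0$ such that no admissible path in $Z_\eps$ goes from $B_\eps(p)$ to $\partial B_r(p)$. It is \emph{strongly $A$-disconnected} if the same holds for $A$-paths of defect less than $\eps$.
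\end{defn}

A smooth real vector field $X$ is \emph{subunit} for $P$ if $|X\cdot\zeta|\le C|\sigma_P\zeta|$ for all $\zeta\in\R^d$, with $C$ locally bounded. We call the pair $(A,M)$ \emph{subelliptic} if one of the following holds.
\begin{itemize}
\item[(E)] On each compact set, $\norm v_\kappa^2\le C(Q_{A+M}(v)+\norm v^2)$ for some $\kappa>0$.
\item[(B)] The field $b_M$ is subunit for $A+M$, and the Lie algebra generated by $b_A$ and the fields subunit for $A+M$ spans $\R^d$ at every point.
\end{itemize}
For example, (B) holds if $A=-\sum X_i^2-X_0$, $M=-\sum Y_k^2$, and the fields $X_0,X_i,Y_k$ satisfy H\"ormander's condition.

\begin{thm}[Main theorem]\label{main}
Suppose that $A$ is not totally degenerate at any point of $Z$, and that either
\begin{itemize}
\item[(a)] $A+M$ satisfies \eqref{superlog} and $Z$ is strongly $A$-disconnected, or
\item[(b)] the pair $(A,M)$ is subelliptic and $Z$ is $A$-disconnected.
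\end{itemize}
Then $A+gM$ is hypoelliptic without loss of derivatives for every smooth $g\ge0$ that is positive outside $Z$.
\end{thm}

The first hypothesis cannot be dropped. If $A$ is totally degenerate at $p$ and $g(p)=0$, then $L\delta_p$ is a multiple of $\delta_p$, and it vanishes after a constant is added to $c_A$.

For the operators $L_1,L_2$ of \cite{AKR} we obtain a complete description of the zero sets that may be allowed. The theorem of \cite{AKR} is the case $Z=\{0\}\times\R^m$, $g=g(x)$.

\begin{coro}\label{cor}
Let $L_1(x,D_x)$ on $\R^n$ and $L_2(y,D_y)$ on $\R^m$ satisfy \eqref{superlog}, and let $Z\subset\R^{n+m}$ be closed. If every slice $\{x:(x,y)\in Z\}$ is totally disconnected, then $L_1+g(x,y)L_2$ is hypoelliptic without loss of derivatives for every smooth $g\ge0$ that is positive outside $Z$. Otherwise it fails to be hypoelliptic for some smooth $g\ge0$ with zero set $Z$.
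\end{coro}

The proof of Theorem \ref{main} uses weights of variable order, as in \cite{Ch,AKR}. Here the weights are built from the paths of $A$ and are only Lipschitz, so we apply them to one dyadic frequency block at a time. In case (b) they depend on the distance to a set invariant under the flows of $A$, an idea familiar from Bony's maximum principle \cite{B}.

\subsection{Necessity}
The \emph{orbits} of $A$ are the orbits of the family of vector fields formed by $b_A$ and the columns of $a_A$. They are immersed submanifolds to which these fields are tangent \cite{S}. Let $\Sigma$ be the union of the orbits that are not open. We say that $Z$ is \emph{$A$-disconnected along $\Sigma$} if the condition of Definition \ref{def} holds for the admissible paths that start in $\Sigma$. If $A$ does not differentiate in one of the variables, as in \eqref{product}, then $\Sigma=\Omega$ and this just says that $Z$ is $A$-disconnected.

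\begin{thm}\label{sharp-sub}
Suppose that $A$ is not totally degenerate at any point of $Z$.
\begin{itemize}
\item[(i)] If $Z$ is not $A$-disconnected along $\Sigma$, then for every $M$ there is a smooth $g\ge0$ with zero set $Z$ such that $A+gM$ is not hypoelliptic.
\item[(ii)] Assume either that $(A,M)$ is subelliptic and $\Sigma=\Omega$, or that \textup{(B)} holds and $a_A,b_A$ are real analytic. Then $A+gM$ is hypoelliptic for every smooth $g\ge0$ with zero set $Z$ if and only if $Z$ is $A$-disconnected along $\Sigma$.
\end{itemize}
\end{thm}

In the superlogarithmic class the strong condition is the exact one.

\begin{thm}\label{sharp-log}
Let $A=A(x,D_x)$ act on $\Omega\subset\R^n$ and be totally degenerate at no point of $Z$. The following are equivalent.
\begin{itemize}
\item[(i)] $Z$ is strongly $A$-disconnected.
\item[(ii)] $A+gM$ is hypoelliptic on $\Omega\times\R^m$ for every $m$, every $M$ such that $A+M$ satisfies \eqref{superlog}, and every smooth $g\ge0$ that is positive outside $Z\times\R^m$.
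\end{itemize}
\end{thm}

Singular solutions associated with diffusion and drift trajectories were constructed probabilistically by Amano \cite{Am}. We use instead the logarithmic functional of Nash \cite{N}.

\begin{example}
For $A=\partial_t+v\cdot\nabla_x$ and $M=-\Delta_v$, condition (B) holds and the orbits are lines. By Theorem \ref{sharp-sub}, the kinetic operator
\[
\partial_t+v\cdot\nabla_x-g(t,x,v)\Delta_v
\]
is hypoelliptic for all $g\ge0$ with zero set $Z$ if and only if $Z$ contains no segment of a line $s\mapsto(t+s,x+sv,v)$.
\end{example}

\begin{example}
The two notions in Definition \ref{def} differ. In $\R^2$ let $Z=\{z_1=0\}$ and $A=-\partial_1^2-\partial_2\alpha\partial_2$, where $\alpha\ge0$ is smooth with zero set
\[
Z\cup\bigcup_{k\ge1}\big([-2^{-k},2^{-k}]\times2^{-k}\mathbb Z\big).
\]
Since $\sqrt\alpha$ is locally Lipschitz, an admissible path in $\{|z_1|<2^{-k}\}$ cannot cross a line $z_2\in2^{-k}\mathbb Z$. Hence $Z$ is $A$-disconnected. On a line $z_1=\mathrm{const}\neq0$ the zeros of $\alpha$ are isolated, and they can be crossed with arbitrarily small defect. Hence $Z$ is not strongly $A$-disconnected. By Theorem \ref{sharp-log}, subellipticity in Theorem \ref{main}(b) cannot be replaced by \eqref{superlog}.
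\end{example}

\begin{example}
Theorem \ref{sharp-sub}(ii) does not cover smooth nonanalytic $A$ with open orbits, and no condition on reachable sets can do so. Take $f=\exp(-|z_1|^{-\beta})$, $A=-\partial_1^2-\partial_2^2-f\partial_3^2$, $M=-\partial_3^2$ and $Z=\{z_1=0\}$. For every $\beta>0$, any two points of a connected open set are joined in it by an admissible path. If $\beta<1$, then $A+gM$ satisfies \eqref{superlog} and is hypoelliptic for all $g\ge0$. If $\beta\ge1$, it is not hypoelliptic for $g=f$, by \cite{KS}.
\end{example}

\subsection{Outline of the paper}
In Section \ref{suff} we reduce Theorem \ref{main} to four auxiliary results, prove them, and then treat analytic coefficients. Section \ref{nec} contains the converse statements and the proof of Corollary \ref{cor}. The Appendix fixes notation and proves the weighted subelliptic estimate needed in case (b).

\section{Proof of sufficiency}\label{suff}

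\subsection{Localization}
Fix $p\in\Omega$, $s\in\R$, and a distribution $u$ with $Lu\in H^s$ near $p$. We must show that $u\in H^s$ near $p$. Write $B_r=B_r(p)$ and fix a ball $B^*\Subset\Omega$ centered at $p$. After multiplying $u$ by a cutoff, we may assume that $\supp u\subset B^*$ and $u\in H^{-N_0}$ with $N_0\ge|s|$. Put $N=2N_0+3$.

We multiply the coefficients of $L$ by a nonnegative cutoff equal to $1$ near $\overline{B^*}$, so that they lie in $C_0^\infty(\R^d)$. We drop the subscript $L$ from $a,b,c,\sigma,Q$. Since $\sqrt g$ is locally Lipschitz, on $B^*$ we have
\begin{equation}\label{coef}
a=a_A+ga_M,\qquad b=b_A+gb_M-a_M\nabla g,\qquad |b-b_A|\le C\sqrt g .
\end{equation}
In case (b), Lemma \ref{weighted} of the Appendix gives an integer $K\ge1$ and $0<\kappa\le1$ such that, with $\Gamma=g^K$,
\begin{equation}\label{H}
\norm{\Gamma v}_\kappa\le C(\norm{Lv}+\norm v),\qquad v\in C_0^\infty(B^*).
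\end{equation}

The operator $L$ is not totally degenerate at $p$. If $g(p)=0$, this follows from \eqref{coef} and the hypothesis on $A$. If $g(p)>0$ and $L$ were totally degenerate at $p$, then $\norm{Lv}$ and $Q_{A+M}(v)$ would stay bounded along $L^2$-normalized dilates $v$ of a bump function shrinking to $p$. This contradicts \eqref{superlog} in case (a) and \eqref{H} in case (b).

Fix $\chi\in C_0^\infty(B^*)$ with $0\le\chi\le1$ and $\chi=1$ near $p$. Set $h=\chi\sqrt g$ and
\[
R_j=j\ \text{ in case (a)},\qquad R_j=2^{\delta j},\quad \delta=\frac{\kappa}{4K+2},\ \text{ in case (b)}.
\]
Let $\Pi_j$ be the Littlewood--Paley projections and put $u_j=\Pi_ju$.

The argument depends on a small radius $r$. \emph{In this section, constants $C$ are independent of $r$ and $j$, and constants $C_r$ are independent of $j$. All statements are for small $r$ and for $j$ large depending on $r$.}

\subsection{Reduction to weighted estimates}
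The geometric hypotheses enter only through the following construction.

\begin{prop}[Weights]\label{weights}
There are Lipschitz functions $\psi_j$ on $\R^d$ such that
\begin{itemize}
\item[(W1)] $-Nj\log2\le\psi_j\le0$, with $\psi_j=-Nj\log2$ outside $B_r$ and $\psi_j=0$ on a neighborhood of $p$ independent of $j$;
\item[(W2)] $|\psi_{j+1}-\psi_j|\le C$ and $|\nabla\psi_j|\le C_rR_j$;
\item[(W3)] $|\sigma\nabla\psi_j|\le C+C_rR_jh$ and $-b\cdot\nabla\psi_j\le C+C_rR_jh$ almost everywhere.
\end{itemize}
\end{prop}

The next lemma holds for any operator \eqref{P} with coefficients in $C_0^\infty(\R^d)$ that is not totally degenerate at $p$.

\begin{lem}[Poincar\'e inequality]\label{poincare}
There is a real $\ell=\ell_r\in C_0^\infty(\R^d)$ with $|\ell|+|\sigma\nabla\ell|\le C$ such that, for all $v\in H^1(\R^d)$,
\[
\frac1{Cr}\norm v^2\le\frac12Q(v)+\int(b\cdot\nabla\ell)|v|^2+C_r\norm v^2_{L^2(\R^d\setminus B_r)} .
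\]
\end{lem}

Define
\[
W_j=e^{\psi_j+\ell},\qquad \En_j=\norm{W_j\sigma\nabla u_j}+\norm{W_ju_j}.
\]

\begin{prop}[Absorption]\label{absorb}
For fixed $r$ there are $\eps_j\to0$ such that
\[
R_j\norm{hW_ju_j}\le\eps_j\big(\En_j+\norm{W_jLu_j}\big).
\]
\end{prop}

\begin{prop}[Commutator estimate]\label{comm}
We have
\[
\norm{W_j[L,\Pi_j]u}\le C\sum_{|i-j|\le2}\En_i+C2^{-Nj}.
\]
\end{prop}

These four results are proved in Sections \ref{s-weights}--\ref{s-comm}.

\subsection{Proof of Theorem \ref{main}}
\begin{enumerate}
\item For real bounded Lipschitz $\Psi$ and $v=e^\Psi w\in H^1$, integration by parts gives
\begin{equation}\label{identity}
\re(Lw,e^{2\Psi}w)=Q(v)+\int\Big(b\cdot\nabla\Psi-|\sigma\nabla\Psi|^2+\tfrac12\dv b+c\Big)|v|^2 .
\end{equation}
Take $\Psi=\psi_j+\ell$ and $w=u_j$. By (W1), (W3) and Lemma \ref{poincare},
\begin{multline*}
\frac12Q(v)+\frac1{Cr}\norm v^2\le\norm{W_jLu_j}\norm v+C\norm v^2\\
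+C_rR_j^2\norm{hv}^2+C_r2^{-2Nj}\norm{u_j}^2 .
\end{multline*}

\item By (W3), $\En_j\le Q(v)^{1/2}+C\norm v+C_rR_j\norm{hv}$. For small $r$ we therefore get
\[
\En_j\le C\sqrt r\,\norm{W_jLu_j}+C_rR_j\norm{hW_ju_j}+C_r2^{-Nj}\norm{u_j}.
\]
For large $j$, Proposition \ref{absorb} allows us to drop the middle term on the right.

\item Write $Lu_j=\Pi_jLu+[L,\Pi_j]u$ and $Lu=f_1+f_2$, where $f_1\in H^s$ and $f_2\in H^{-N_0-2}$ vanishes near $\overline{B_r}$. On $B_r$ the functions $\Pi_jf_2$ decay faster than any power of $2^{-j}$. Outside $B_r$ we have $W_j\le C2^{-Nj}$. Together with Proposition \ref{comm} and the choice of $N$, this gives
\begin{equation}\label{recursion}
\En_j\le C\sqrt r\sum_{|i-j|\le2}\En_i+\beta_j\quad(j\ge j_0),\qquad \sum_j4^{sj}\beta_j^2<\infty .
\end{equation}

\item For $\mu\ge1$ let $\omega_j=\min\{2^{sj},\mu2^{-(N_0+2)j}\}$. Since $\En_j\le C2^{(N_0+1)j}$, the sequence $(\omega_j\En_j)$ is square summable. The ratios $\omega_j/\omega_i$ with $|i-j|\le2$ are bounded independently of $\mu$. Fix $r$ so small that the sum in \eqref{recursion} can be absorbed in the norm $(\sum\omega_j^2\En_j^2)^{1/2}$. This norm is then bounded uniformly in $\mu$, and letting $\mu\to\infty$ gives $\sum4^{sj}\En_j^2<\infty$.
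\end{enumerate}
By (W1), $\sum4^{sj}\norm{u_j}^2_{L^2(\omega)}<\infty$ for a neighborhood $\omega$ of $p$. Thus $u\in H^s_{loc}(\omega)$. \qed

\subsection{Construction of the weights}\label{s-weights}
\begin{proof}[Proof of Proposition \ref{weights}]
Choose $\eps<r/4$ as in Definition \ref{def} for the radius $r/2$. (If $p\notin Z$, every small $\eps$ has the required property.) We construct $\psi_j$ satisfying (W1), (W2) and
\begin{equation}\label{WA}
|\sigma_A\nabla\psi_j|\le C,\qquad -b_A\cdot\nabla\psi_j\le C\qquad\text{a.e. in }Z_{\eps/2}\cap B_r .
\end{equation}
This suffices. In $Z_{\eps/2}\cap B_r$, (W3) follows from \eqref{WA}, \eqref{coef} and (W2). On $\overline{B_r}\setminus Z_{\eps/2}$ the function $h$ has a positive lower bound, so (W3) follows from (W2) alone.

Below, $V$ denotes $b_A$ or one of the fields $\sigma_A\xi$ with $\xi$ a constant unit vector. These fields have Lipschitz constant at most $C$ on $B^*$. Their forward trajectories are admissible paths.

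\emph{Case (a).} Consider the $A$-paths in $B_r$ that start in $B_{\eps/2}$ and have $\theta=0$, $\xi=0$ at almost all times spent outside $Z_{\eps/2}$. Let $D(z)$ be the infimum of the defects of those that end at $z$. Appending a segment shows that $D$ is $1$-Lipschitz, and $D=0$ on $B_{\eps/2}$. Inside $Z_{\eps/2}$ the function $D$ does not increase along the trajectories of any $V$. Hence
\[
\sigma_A\nabla D=0,\qquad b_A\cdot\nabla D\le0\qquad\text{a.e. in }Z_{\eps/2}\cap B_r .
\]
Suppose that one of these paths has defect less than $\eps/2$. If it misses $Z_{\eps/2}$, its length is less than $\eps/2$ and it stays in $B_\eps$. If it meets $Z_{\eps/2}$, it lies in $Z_\eps$ and so cannot reach $\partial B_{r/2}$. Therefore $D\ge\eps/2$ outside $B_{r/2}$. Take
\[
\psi_j=-Nj\log2\cdot\min\{1,2D/\eps\},
\]
extended as a constant outside $B_r$.

\emph{Case (b).} Let $F$ be the union of $B_\eps$ and the set of endpoints of admissible paths in $Z_\eps$ that start in $B_\eps$. Then $F\subset B_{r/2}$. Put $\rho=\dist(\cdot,F)$. We claim that
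\begin{equation}\label{rho}
V\cdot\nabla\rho\le C\rho
\end{equation}
at each point $z\in Z_{\eps/2}$ where $\rho$ is differentiable and $\rho(z)<\eps/4$.

Let $\Phi_t$ be the flow of $V$, and let $z'\in F$ satisfy $|z-z'|<\eps/4$. Then $z'\in Z_{3\eps/4}$, so $\Phi_t(z')\in F$ for $0\le t\le t_0$, with $t_0>0$ independent of $z'$. Hence $\rho(\Phi_t(z))\le e^{Ct}|z-z'|$. Taking the infimum over $z'$ and differentiating at $t=0$ proves \eqref{rho}. Since $\xi$ is arbitrary, we also have $|\sigma_A\nabla\rho|\le C\rho$.

Now take
\begin{equation}\label{psib}
\psi_j=-\min\Big\{\frac{2N}\delta\log(1+R_j\rho),\ Nj\log2\Big\}.
\end{equation}
For large $j$ this equals $-Nj\log2$ wherever $\rho\ge\eps/4$, and in particular outside $B_r$. Properties (W1) and (W2) are immediate. Finally, \eqref{WA} follows from \eqref{rho}, because $R_j\rho/(1+R_j\rho)\le1$.
\end{proof}

The function $\log W_j$ has oscillation at most $Nj\log2+C$, and its Lipschitz constant is at most $C_rR_j\le2^{j/2}$. Considering separately $|z-z'|\le2^{-j/2}$ and $|z-z'|>2^{-j/2}$, we obtain
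\begin{equation}\label{temperate}
W_j(z)\le CW_j(z')(1+2^j|z-z'|)^{2N}.
\end{equation}
For a rapidly decreasing function $k$, put $k_j(z)=2^{jd}k(2^jz)$. By \eqref{temperate} and Young's inequality,
\begin{equation}\label{conv}
\norm{W_j(|k_j|*|w|)}\le C\norm{W_jw}.
\end{equation}

\subsection{Poincar\'e inequality}
\begin{proof}[Proof of Lemma \ref{poincare}]
Suppose first that $a(p)\ne0$. Take $\ell=0$, and choose a unit vector $\nu$ such that the field $X=a\nu$ has $X(p)\cdot\nu>0$. For $w$ supported in $B_{2r}$,
\[
\int(X\cdot\nu)|w|^2=-\int\nu\cdot(z-p)\,\dv(X|w|^2)\le Cr\big(\norm w\,Q(w)^{1/2}+\norm w^2\big).
\]
Thus $\norm w^2\le Cr^2Q(w)$. Apply this to $w=\chi_rv$, where $\chi_r\in C_0^\infty(B_{2r})$ is a cutoff equal to $1$ on $B_r$.

If $a(p)=0$, then $b(p)\ne0$ and $|\sigma|\le Cr$ on $B_{2r}$. Take $\ell(z)=\ell_0((z-p)/r)$, where $\ell_0\in C_0^\infty(B_2(0))$ and $\ell_0(z)=b(p)\cdot z$ for $|z|\le1$. Then $|\ell|+|\sigma\nabla\ell|\le C$. Moreover $b\cdot\nabla\ell\ge|b(p)|^2/(2r)$ on $B_r$, and $b\cdot\nabla\ell\ge-C_r$ elsewhere.
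\end{proof}

\subsection{Superlogarithmic and subelliptic estimates}
\begin{proof}[Proof of Proposition \ref{absorb}]
Let $G$ be a bounded Lipschitz function with $|\nabla G|\le C_rR_jW_j$. Let $S$ be convolution with $k_j$, where $\hat k\in C_0^\infty(B_{1/4}(0))$ is a cutoff equal to $1$ on $B_{1/8}(0)$. Since $Su_j=0$,
\[
S(Gu_j)(z)=\int k_j(z-z')\big(G(z')-G(z)\big)u_j(z')\,dz' .
\]
By \eqref{temperate}, $\norm{S(Gu_j)}\le C_rR_j2^{-j}\En_j$. Hence, for every positive increasing function $\vartheta$,
\begin{equation}\label{high}
\norm{Gu_j}\le\frac{\norm{\vartheta(|D|)(Gu_j)}}{\vartheta(2^{j-3})}+C_rR_j2^{-j}\En_j .
\end{equation}

\emph{Case (a).} Take $G=hW_j$. The function $h$ is Lipschitz, and $h^2(a_A+a_M)\le Ca$. So (W3) gives
\[
Q_{A+M}(Gu_j)^{1/2}\le C\En_j+C_r\,j\norm{Gu_j}.
\]
By density, \eqref{superlog} applies to $Gu_j\in H^1_0(B^*)$. With \eqref{high} it yields, for every $\eta>0$,
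\[
j\norm{Gu_j}\le(C\eta+C_rj^22^{-j})\En_j+(C_r\eta+C_\eta/j)\,j\norm{Gu_j}.
\]
Choose $\eta$ small and then $j$ large. The last term is absorbed, and the coefficient of $\En_j$ is as small as we wish.

\emph{Case (b).} Let $\widetilde W$ be a mollification of $W_j$ at scale $1/R_j$. By (W2), $\widetilde W$ and $W_j$ are comparable with constant $C_r$, and $|\partial^\alpha\widetilde W|\le C_rR_j^{|\alpha|}W_j$ for $|\alpha|\le2$. Put $Y=\En_j+\norm{W_jLu_j}$. The product rule
\[
L(\phi w)=\phi Lw-2\sigma\nabla\phi\cdot\sigma\nabla w+w\,(L-c)\phi
\]
gives $\norm{L(\chi\widetilde Wu_j)}\le C_rR_j^2Y$. Apply \eqref{H} to $\chi\widetilde Wu_j$, and then \eqref{high} with $G=\chi\Gamma\widetilde W$. We get
\[
\norm{\chi\Gamma W_ju_j}\le C_rR_j^2\,2^{-\kappa j}\,Y .
\]
We have $h^{2K}\le C\chi\Gamma$. Also $R_jh\le R_j^{-1}+R_j^{4K-1}h^{2K}$, as one sees by comparing $h$ with $R_j^{-2}$. Therefore
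\[
R_j\norm{hW_ju_j}\le\big(R_j^{-1}+C_rR_j^{4K+1}2^{-\kappa j}\big)Y\le C_rR_j^{-1}Y. \qedhere
\]
\end{proof}

\subsection{Commutators}\label{s-comm}
\begin{proof}[Proof of Proposition \ref{comm}]
Let $w=\sum_{|i-j|\le2}u_i$ and $Y=\norm{W_j\sigma\nabla w}+\norm{W_jw}$. By (W2), $Y\le C\sum_{|i-j|\le2}\En_i$. The spectrum of $u-w$ is at distance at least $2^{j-2}$ from the support of the symbol of $\Pi_j$, and the coefficients of $L$ have rapidly decreasing Fourier transforms. Hence
\[
\norm{[L,\Pi_j](u-w)}=\norm{\Pi_jL(u-w)}\le C2^{-Nj}.
\]
It remains to prove that $\norm{W_j[L,\Pi_j]w}\le CY$.

We have $w=k'_j*w$ for a fixed Schwartz function $k'$. So \eqref{conv} gives $\norm{W_j\partial^\alpha w}\le C2^{j|\alpha|}Y$ for $|\alpha|\le2$. Next, write
\[
\sigma(z)\nabla\partial_lw(z)=\int(\partial_lk'_j)(z-z')\big[\sigma(z')+O(|z-z'|)\big]\nabla w(z')\,dz' .
\]
It follows that the Hessian $\nabla^2w$ satisfies $\norm{W_j\sigma\nabla^2w}\le C2^jY$.

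Put $\tau=\sigma(z)-\sigma(z')$, so that $|\tau|\le C|z-z'|$. For every symmetric matrix $H$,
\[
\tr\big((a(z)-a(z'))H\big)=2\tr\big(\tau\sigma(z')H\big)+\tr(\tau^2H).
\]
Write $L$ in nondivergence form, and let $k_j$ be the kernel of $\Pi_j$. Then
\begin{multline*}
|[L,\Pi_j]w(z)|\le C\int|k_j(z-z')|\Big(|z-z'|\big(|\sigma\nabla^2w|+|\nabla w|\big)(z')\\
+|z-z'|^2|\nabla^2w(z')|+|w(z')|\Big)dz' .
\end{multline*}
In \eqref{conv}, each factor $|z-z'|$ contributes $2^{-j}$. The claim follows.
\end{proof}

\subsection{Analytic coefficients}\label{s-analytic}
We prove sufficiency in Theorem \ref{sharp-sub}(ii). When $\Sigma=\Omega$ it is Theorem \ref{main}(b). So assume that (B) holds, that $a_A$ and $b_A$ are analytic, and that $Z$ is $A$-disconnected along $\Sigma$.

By Nagano's theorem \cite{Na}, the tangent space of an orbit is spanned by the iterated brackets of $b_A$ and the columns of $a_A$. Thus $\Sigma$ is the common zero set of the determinants of $d$ such brackets. By the Noetherian property, finitely many determinants define $\Sigma$ near $\overline{B^*}$. Let $\Theta$ be the sum of their squares, and let $d_\Sigma=\min\{1,\dist(\cdot,\Sigma)\}$. {\L}ojasiewicz's inequality gives $d_\Sigma^{2K}\le C\Theta$ on $B^*$ for large $K$.

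We repeat the proof of case (b) with
\[
\Gamma=g^K+\Theta,\qquad h=\chi(\sqrt g+d_\Sigma).
\]
Lemma \ref{weighted} gives \eqref{H}, and $h^{2K}\le C\chi\Gamma$ still holds. Only the function $\rho$ in \eqref{psib} has to be changed. If $p\notin\Sigma$, then $h$ is bounded below near $p$, and $\rho=\dist(\cdot,B_{r/2})$ will do.

Let $p\in\Sigma$. Define $F$ as before, with $\Sigma\cap B_\eps$ in place of $B_\eps$. Then $F\subset B_{r/2}$, and $\rho_0=\dist(\cdot,F)$ satisfies \eqref{rho}. On $B_{\eps/8}$ we have $\rho_0\le d_\Sigma<\eps/8$. Take a cutoff $\chi_1\in C_0^\infty(B_{\eps/8})$ equal to $1$ near $p$, and put
\[
\rho=(\rho_0-\chi_1d_\Sigma)_+ .
\]
This function vanishes near $p$ and equals $\rho_0$ outside $B_{\eps/8}$. The Lipschitz fields $\pm V$ are tangent to all orbits, so their flows preserve $\Sigma$. As in the proof of \eqref{rho}, it follows that $|V\cdot\nabla d_\Sigma|\le Cd_\Sigma$. Hence
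\[
V\cdot\nabla\rho\le C\rho+C_rd_\Sigma\qquad\text{a.e. in }Z_{\eps/2}\cap\{\rho<\eps/4\}.
\]
The extra term adds at most $C_rR_jh$ to the right sides of \eqref{WA}, which (W3) permits. \qed

\section{Proof of necessity}\label{nec}

\subsection{A consequence of hypoellipticity}
A \emph{transport} for $L$ is a smooth real function $\varphi(t,z)$, $0\le t\le T$, with compact support and $\norm{\varphi(t)}=1$, such that
\[
\partial_t\varphi^2+\dv\big(\varphi^2(b_L+V)\big)=0 .
\]
Here $V(t,z)$ is a smooth field satisfying $|V\cdot\zeta|\le q(t,z)|\sigma_L\zeta|$ on $\supp\varphi$ for all $\zeta$, where $q$ is bounded. The \emph{action} of the transport is
\[
J=\int_0^T\!\!\int\big(q^2\varphi^2+|\sigma_L\nabla\varphi|^2\big)\,dz\,dt .
\]

\begin{lem}\label{nash}
Let $L$ be hypoelliptic and not totally degenerate at $p$, and let $B_{2r}=B_{2r}(p)\Subset\Omega$. There are a constant $C$ and a neighborhood $\omega$ of $p$ with the following property. Let $\varphi$ be a transport supported in $B_{2r}$, with $\supp\varphi(0)\subset\omega$. Let $I\subset[0,T]$ be an interval, and let $E\subset B_{2r}\setminus B_{r/2}$ be a compact set containing $\supp\varphi(t)$ for all $t\in I$. Then
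\begin{equation}\label{nash-ineq}
|I|\le Ce^{CT+2J}|E|^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Cut off the coefficients of $L$ outside $B_{2r}$. Apply Lemma \ref{poincare} with a small radius $r'<r/2$, and use \eqref{identity} with $\Psi=\ell$. For a large constant $\mu$ and all small $\tau>0$, the operator $L_\tau=L-\tau\Delta+\mu1_{\R^d\setminus B_{r'}}$ satisfies
\[
(L_\tau w,e^{2\ell}w)\ge\norm{e^\ell w}^2+\tau\norm{\nabla(e^\ell w)}^2\qquad\text{for real }w\in H^1(\R^d).
\]
By the Lax--Milgram theorem there is $u\in H^1$ with $L_\tau u=1_E$ and $\norm u\le C|E|^{1/2}$. Testing with $e^{2\ell}u^-$ shows that $u\ge0$.

For $\eta>0$ put $v=\log(u+\eta)$, $G(t)=\int\varphi^2v$, and $a_\tau=a+\tau\,\mathrm{Id}$. Testing the equation with $\varphi^2/(u+\eta)$ gives
\[
\int\varphi^2\,b\cdot\nabla v\le2\int\varphi\,a_\tau\nabla v\cdot\nabla\varphi-\int\varphi^2a_\tau\nabla v\cdot\nabla v+C-\int_E\varphi^2e^{-v}.
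\]
We have $G'=\int\varphi^2(b+V)\cdot\nabla v$. The inequalities of Cauchy--Schwarz and Jensen now give
\[
G'\le\lambda(t)-1_I(t)e^{-G},\qquad \lambda(t)=C+\int\Big(2a_\tau\nabla\varphi\cdot\nabla\varphi+\tfrac12q^2\varphi^2\Big).
\]
Thus the derivative of $\exp(G-\int_0^t\lambda)$ is at most $-1_I\exp(-\int_0^T\lambda)$. Integrating and using Jensen's inequality once more, we obtain
\[
\int\varphi(0)^2(u+\eta)\ge e^{G(0)}\ge|I|\exp\Big(-\int_0^T\lambda\Big).
\]
Let $\eta\to0$, and take a weak $L^2$ limit as $\tau\to0$. The limit $u$ satisfies $Lu=0$ in $B_{r'}$, and
\[
\norm u\le C|E|^{1/2},\qquad\int\varphi(0)^2u\ge|I|e^{-CT-2J}.
\]
By hypoellipticity and the closed graph theorem, every $L^2$ solution of $Lu=0$ in $B_{r'}$ obeys $\sup_{B_{r'/2}}|u|\le C\norm u_{L^2(B_{r'})}$. This proves the lemma with $\omega=B_{r'/2}$.
\end{proof}

We will also use the following fact. Given any numbers $\eta_k>0$, there is a smooth $g\ge0$ with zero set $Z$ such that
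\begin{equation}\label{flat}
\norm g_{C^3(Z_{1/k})}\le\eta_k\qquad\text{for all }k .
\end{equation}
Indeed, choose nonnegative $\beta_i\in C_0^\infty(\Omega\setminus Z)$ whose positivity sets cover $\Omega\setminus Z$. Each $\supp\beta_i$ meets only finitely many of the sets $Z_{1/k}$. So $g=\sum c_i\beta_i$ has the required properties if the $c_i>0$ are small enough.

\subsection{Proof of Theorem \ref{sharp-sub}}
By Section \ref{s-analytic}, only (i) remains. There are $p\in Z$ and $r>0$ with $B_{2r}\Subset\Omega$ such that, for every large $k$, an admissible path in $U_k=Z_{1/k}\cap B_{2r}$ goes from a point $z_k\in\Sigma\cap B_{1/k}$ to $\partial B_r$. Fix $k$.
\begin{enumerate}
\item \emph{A smooth flow.} The matrix $\sigma^\eta=a_A(a_A+\eta)^{-1/2}$ is smooth, and it satisfies $|\sigma^\eta-\sigma_A|\le\sqrt\eta$ and $|\sigma^\eta\zeta|\le|\sigma_A\zeta|$. Replace $\sigma_A$ by $\sigma^\eta$, and replace the controls by smooth ones that are close in $L^1$, with $\theta>0$. By Gronwall's inequality the path from $z_k$ changes arbitrarily little. Change time so that $\theta=1$.

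We obtain a smooth field $V=\sigma^\eta\xi(t)$, $0\le t\le T$, with the following property. Under the flow $\Phi_t$ of $b_A+V$, the point $z_k$ stays in $U_k$, and it lies outside $\overline{B_{r/2}}$ during a closed time interval $I$ of positive length. The field $b_A+V$ is a smooth combination of $b_A$ and the columns of $a_A$. So $\Phi_t$ preserves the orbit $O$ of $z_k$ and its tangent spaces.

\item \emph{A thin transport for $A$.} Near $z_k$ choose coordinates $(z',z'')$ in which $S=\{z''=0\}$ is an open piece of $O$. Since $z_k\in\Sigma$, there is at least one variable $z''$. Let $\varphi_0$ be the $L^2$ normalization of $\beta'(z')\beta''(z''/\eps)$, where $\beta'$ and $\beta''$ are bump functions with small supports. Define
\[
\varphi(t,\Phi_t(z))=\varphi_0(z)\big(\det D\Phi_t(z)\big)^{-1/2}.
\]
This is a transport for $A$ with $q=|\xi(t)|$. It is supported in $U_k$, and $\supp\varphi_0\subset B_{1/k}$.

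Let $a^t$ be the pullback of $a_A$ by $\Phi_t$. At points of $S$ its range is tangent to $S$. The functions $a^t\nabla z_i''\cdot\nabla z_i''$ are therefore smooth, nonnegative and zero on $S$, so they are $O(|z''|^2)$. It follows that $J$ stays bounded as $\eps\to0$.

Meanwhile, the sets $\bigcup_{t\in I}\supp\varphi(t)$ shrink to a compact subset of $O$, which has measure zero. We can thus fix $\eps$ and a compact neighborhood $E\subset B_{2r}\setminus B_{r/2}$ of this union such that
\begin{equation}\label{violate}
|I|>k\,e^{kT+2J}|E|^{1/2}.
\end{equation}

\item \emph{Perturbation.} For $L=A+gM$, transport the same $\varphi_0$ by the flow of $b_L+V$. Since $a_L\ge a_A$, we may keep the same $q$. By \eqref{coef}, as $\norm g_{C^3(U_k)}\to0$ this flow tends to $\Phi_t$ in $C^2$ near $\supp\varphi_0$. The new transport then tends to $\varphi$ in $C^1$, and its action tends to $J$. So there is $\eta_k>0$ such that, if $\norm g_{C^3(U_k)}\le\eta_k$, its supports for $t\in I$ lie in $E$ and \eqref{violate} holds for it.
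\end{enumerate}
Choose $g$ as in \eqref{flat}. Then $g(p)=0$, so $L$ is not totally degenerate at $p$. For large $k$, \eqref{violate} is incompatible with \eqref{nash-ineq}. Hence $L$ is not hypoelliptic. \qed

\subsection{Proof of Theorem \ref{sharp-log}}
Along an $A$-path in $\Omega\times\R^m$, the variable $y$ changes by at most the defect. So (i) implies that $Z\times\R^m$ is strongly $A$-disconnected, and (ii) follows from Theorem \ref{main}(a).

Suppose that (i) fails at $p\in Z$ for a radius $r$ with $B_{2r}\Subset\Omega$. We find a counterexample to (ii) with $m=3$, of the form
\[
M=-\Delta_x-\partial_{y_1}^2-\partial_{y_2}^2-f(y_2)\partial_{y_3}^2,\qquad g=g_0(x)+\sum_kw_k^{-1}\Gamma_k(y_1).
\]
The index $k$ runs over large integers.
\begin{enumerate}
\item \emph{The paths.} For each $k$ there is an $A$-path in $Z_{1/k}\cap\overline{B_r}$ from $B_{1/k}$ to $\partial B_r$ with defect less than $4^{-k}$. Approximate the path in $W^{1,1}$ and the controls $\theta,\xi$ in $L^1$ by smooth functions, with $\theta>0$, and include the errors in $e$. After a change of time,
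\[
\dot\gamma=b_A(\gamma)+\sigma_A(\gamma)\xi+e\quad\text{on }[0,T],\qquad\int_0^T|e|\,dt<4^{-k}.
\]
The path starts in $B_{1/k}$, stays in $Z_{1/k}\cap B_{3r/2}$, and is outside $B_{3r/4}$ during a time interval $I$.

Choose a smooth $\lambda>|e|$ with $\int_0^T\lambda<4^{-k}$, and put $\gamma_1(t)=2^{-k}+\int_0^t\lambda$. Since $\gamma_1$ is strictly increasing, there is a nonnegative $\Gamma_k\in C_0^\infty\big((\frac342^{-k},\frac322^{-k})\big)$ with $\Gamma_k(\gamma_1(t))=\lambda(t)$. These functions have disjoint supports.

\item \emph{The coefficients.} Let $w_k=2^{j_k}$, where the integers $j_k\ge k$ are strictly increasing. We will require each $w_k$ to be large in terms of the $k$th path and $\Gamma_k$. In particular, we require $\norm{\Gamma_k}_{C^k}\le2^{-k}w_k$, so that $g$ is smooth. Take $g_0$ as in \eqref{flat} with $\eta_k=w_k^{-2}$.

Put $\nu_j=1/k$ for $j_k\le j<j_{k+1}$, and
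\[
f(y_2)=\sum_je^{-\nu_j2^j}\beta(2^jy_2).
\]
Here $\beta$ is smooth, even and nondecreasing in $|y_2|$, with $\beta=0$ for $|y_2|\le1$ and $\beta=1$ for $|y_2|\ge2$. The function $f$ is smooth because $\nu_j\ge1/j$. Since $f(y_2)\ge e^{-\nu_j2^j}$ for $|y_2|\ge2^{1-j}$, we have $y_2\log f(y_2)\to0$ as $y_2\to0$. Since $\nu_{j_k+i}\ge1/(k(1+i))$, we have
\begin{equation}\label{fsmall}
f(y_2)\le\sum_{i\ge1}\exp\Big(-\frac{w_k}k\cdot\frac{2^i}{1+i}\Big)\le Ce^{-w_k/k}\qquad\text{for }|y_2|\le1/w_k,
\end{equation}
with an absolute constant $C$.

The operator $M$, and hence $A+M$, satisfies \eqref{superlog}. This is well known \cite{M87,Ch}, and we recall the reason. Let $\eta$ be the variable dual to $y_3$, and let $\rho=\eps/\log|\eta|$. For large $|\eta|$ we have $f\ge1/|\eta|$ on $\{|y_2|\ge\rho\}$. So functions of $y_2$ satisfy
\[
\int|v|^2\le C\rho^2\int|v'|^2+C\int_{|y_2|\ge\rho}|v|^2\le C\rho^2\int|v'|^2+\frac C{|\eta|}\int f\eta^2|v|^2 .
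\]
Multiplying by $\log^2|\eta|$ gives the required gain in $y_3$. In the other variables $M$ is elliptic.

\item \emph{The transports.} Write $w=w_k$. Let $\varphi(t)$ be the $L^2$ normalization of
\[
\beta_1\big(w^{1/3}(x-\gamma(t),\,y_1-\gamma_1(t))\big)\ \beta_2(wy_2)\ \beta_2\big(e^{w/(2k)}y_3\big),
\]
where $\beta_1,\beta_2$ are fixed bump functions supported in unit balls. For large $w$, we have $x\in Z_{1/k}$ on $\supp\varphi(t)$, and there
\[
\frac{\lambda(t)}{2w}\le g\le\frac{2\lambda(t)}w,\qquad|\nabla g|\le\frac{C_k}w .
\]
The function $\varphi$ is a transport for $L=A+gM$, with
\[
V=(\dot\gamma,\lambda,0,0)-b_L=\sigma_A(x)\xi+V',\qquad V'=(e,\lambda,0,0)+O_k(w^{-1/3}).
\]
The field $V'$ has only $x$ and $y_1$ components, and $|V'|\le3\lambda$ for large $w$. So we may take $q=|\xi|+3\lambda/\sqrt g$, which gives $q^2\le2|\xi|^2+C\lambda w$. By \eqref{fsmall},
\[
\int|\sigma_L\nabla\varphi|^2\le Cw^{2/3}+C\frac\lambda w\big(w^2+e^{-w/k}e^{w/k}\big).
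\]
Let $E=\bigcup_{t\in I}\supp\varphi(t)$. We conclude that
\[
J\le C4^{-k}w+C_kw^{2/3},\qquad|E|^{1/2}\le Ce^{-w/(4k)} .
\]
Here $C$ is independent of $k$, and neither $C$ nor $C_k$ depends on the sequence $(w_i)$. For large $k$ we have $2C4^{-k}<1/(8k)$. Then \eqref{violate} holds once $w_k$ is large enough.
\end{enumerate}
The initial supports converge to $(p,0)$. At this point $g$ vanishes, so $L$ is not totally degenerate there. By Lemma \ref{nash}, $L$ is not hypoelliptic. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $A=L_1$ and $M=L_2$. Since $\log\langle(\xi,\eta)\rangle\le\log\langle\xi\rangle+\log\langle\eta\rangle$, the sum $A+M$ satisfies \eqref{superlog}. Testing \eqref{superlog} on shrinking bump functions shows that $a_{L_1}$ vanishes nowhere.

Suppose that $Z$ is not strongly $A$-disconnected. Then there are $p,r$ and $A$-paths in $Z_{1/k}\cap\overline{B_r(p)}$ from $B_{1/k}(p)$ to $\partial B_r(p)$, along which $y$ varies by less than $1/k$. A Hausdorff limit of their images is a connected subset of a slice of $Z$ with more than one point. The first assertion therefore follows from Theorem \ref{main}(a).

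Conversely, let a slice contain a connected set with two distinct points $x_0,x_1$. Let $U\subset\R^n$ be the $\eps$-neighborhood of this set. Let $O$ be the set of points reached from $B_\eps(x_0)$ by following the columns of $a_{L_1}$ within $U$, forward or backward, finitely many times. The set $O$ is open and invariant under these flows. Hence $\dv(a_{L_1}\nabla1_O)=0$ in $U$. The operator $-\dv(a_{L_1}\nabla)$ satisfies \eqref{superlog}, so it is hypoelliptic by \cite{M87}, or by Theorem \ref{main} with $Z$ empty. As $U$ is connected, $1_O=1$ almost everywhere in $U$.

Thus, for every $\eps$, admissible paths in $Z_\eps$ go from $B_\eps(x_0)$ to points arbitrarily close to $x_1$, within the hyperplane of the slice. So $Z$ is not $A$-disconnected. No orbit of $A$ is open, and Theorem \ref{sharp-sub}(i) applies. \qed

\section*{Appendix}

\subsection*{Notation}
We write $\norm\cdot$ for the $L^2$ norm, $\norm\cdot_s$ for the $H^s$ norm, and $\langle\zeta\rangle=(e^2+|\zeta|^2)^{1/2}$. For $j\ge1$, the operator $\Pi_j$ is a Fourier multiplier with symbol $\varpi(2^{-j}\zeta)$, where $\varpi\in C_0^\infty$ is supported in $\{1/2\le|\zeta|\le2\}$. Together with a low frequency cutoff $\Pi_0$, these operators sum to the identity. We denote by $\mathrm{Op}\,S^m$ the pseudodifferential operators with symbols in $S^m_{1,0}$.

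\subsection*{A weighted subelliptic estimate}
Let $L$ be as in Section \ref{suff}, and put $\norm v_L=\norm{Lv}+\norm v$, so that $Q(v)\le C\norm v_L^2$. We use the inequality of Ole\u{\i}nik and Radkevich \cite{OR}, also stated in \cite{M87,AKR}:
\[
\norm{\tr(\partial_ia\,\nabla^2v)}_{-1}^2\le C(Q(v)+\norm v^2).
\]
By the symbolic calculus, it implies
\begin{equation}\label{OR}
\norm{[L,F]v}_{-m}\le C\norm v_L,\qquad F\in\mathrm{Op}\,S^m .
\end{equation}

\begin{lem}\label{weighted}
If $(A,M)$ is subelliptic, then \eqref{H} holds with $\Gamma=g^K$ for some $K$ and $\kappa$. Under \textup{(B)}, it also holds when $\Gamma$ is the determinant of $d$ iterated brackets of $b_A$ and the columns of $a_A$.
\end{lem}

The functions $\Gamma$ for which \eqref{H} holds with some $\kappa>0$ form an ideal in $C^\infty$. So the lemma covers the function $g^K+\Theta$ of Section \ref{s-analytic}.

\begin{proof}
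Under (E), $\norm{gv}_\kappa^2\le C(Q_{A+M}(gv)+\norm v^2)\le C\norm v_L^2$.

Under (B) we follow Kohn's proof of H\"ormander's theorem \cite{K73}. Let $\mathcal M$ be the module of real vector fields $Y\in C_0^\infty(\R^d)$ such that $\norm{Yv}_{\kappa-1}\le C\norm v_L$ for some $0<\kappa\le1$ and all Schwartz functions $v$. Let $X$ be either $b\cdot\nabla$ or a compactly supported field that is subunit for $L$. We claim that if $F\in\mathrm{Op}\,S^m$, $m\ge0$, satisfies $\norm{Fv}_m\le C\norm v_L$, then
\begin{equation}\label{XF}
|(Xv,Fv)|\le C\norm v_L^2 .
\end{equation}
This is clear for subunit $X$. For $X=b\cdot\nabla=-\dv(a\nabla)-L+c$, it follows from the Cauchy--Schwarz inequality for $Q$, because \eqref{OR} gives
\[
Q(Fv)\le\norm{LFv}_{-m}\norm{Fv}_m+C\norm{Fv}^2\le C\norm v_L^2 .
\]
Taking $F=\langle D\rangle^{-1}X$ in \eqref{XF} shows that $X\in\mathcal M$.

Now let $Y\in\mathcal M$ with exponent $\kappa$, and put $T=\langle D\rangle^{\kappa/2-2}[X,Y]$. Integration by parts gives
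\[
\norm{[X,Y]v}^2_{\kappa/4-1}=([X,Y]v,Tv)=-(T^*Yv,Xv)-(Xv,Y^*Tv)+O(\norm v_L^2).
\]
Both $T^*Y$ and $Y^*T$ satisfy the hypothesis of \eqref{XF} with $m=\kappa/2$. Hence $[X,Y]\in\mathcal M$. So $\mathcal M$ contains the module $\mathcal N$ spanned by the iterated brackets of such fields $X$. This module is closed under brackets.

We now restrict to a neighborhood of $\overline{B^*}$. If $Y$ is subunit for $A+M$, then $gY$ is subunit for $L$. So are the columns of $a_A$, and so is $a_M\nabla g$, since $|\nabla g|^2\le Cg$. By \eqref{coef} and (B), it follows that $b_A\in\mathcal N$. Cramer's rule now gives $\Gamma\partial_i\in\mathcal N$ for all $i$ when $\Gamma$ is one of the determinants in the statement.

Next, the identity
\[
[g^kY,g^kY']=g^{2k}[Y,Y']+kg^{2k-1}\big((Yg)Y'-(Y'g)Y\big)
\]
shows that the fields $Y$ with $g^kY\in\mathcal N$ for some $k\ge1$ form a module closed under brackets. By (B) this module contains each $\partial_i$. So $\Gamma\partial_i\in\mathcal N$ also for $\Gamma=g^K$ with $K$ large. In both cases,
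\[
\norm{\Gamma v}_\kappa\le C\sum_i\norm{\Gamma\partial_iv}_{\kappa-1}+C\norm v\le C\norm v_L
\]
for some $\kappa>0$ and all $v\in C_0^\infty(B^*)$.
\end{proof}

\end{document}
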